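\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,enumitem,fullpage,hyperref}
\newcommand{\w}{\omega}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\ED}{\mathrm{ED}_{\mathrm{fin}}}
\newcommand{\Sumn}{\mathrm{Sum}_{1/n}}
\newcommand{\Denz}{\mathrm{Den}_0}
\newcommand{\Exh}{\mathrm{Exh}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\lk}{\leq_{\mathrm{K}}}
\newcommand{\clt}{\leq_{\mathrm{LT}}}
\newcommand{\glt}{\leq_{\mathrm{LT}}^{\mathsf{o}}}
\newcommand{\fr}{{}^\smallfrown}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
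\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{maintheorem}{Theorem}
\renewcommand*{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}{Problem}

\begin{document}
\title{The Gamified Kat\v{e}tov Order Embeds the Kat\v{e}tov Order (and conversely)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kihara and Ng proved that $\calP(\w)/\Fin$ embeds into the Gamified Kat\v{e}tov order. We characterise all the orders that do. They are exactly the suborders of the classical Kat\v{e}tov order, and all of them already appear between $\ED$ and the summable ideal. Examples include $\calP(\cc)$, the ordinal $\cc^+$ and, if $2^{<\cc}=\cc$, every partial order of size $\cc^+$. Relative to large cardinals, this last statement is not provable in ZFC alone. On analytic P-ideals, the order is a complete analytic preorder. Finally, the Lawvere--Tierney order of the Effective Topos is bi-embeddable with $\calP(\cc)$, and it embeds into its own interval between $\Fin$ and the density zero ideal. This answers a question of Kihara and Ng.
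\end{abstract}
\maketitle

The Lawvere--Tierney topologies on Hyland's Effective Topos \cite{Hyl82} are ordered by a relation $\clt$ that extends Turing reducibility. Kihara and Ng \cite{KN26a} showed that, for topologies arising from upper sets over $\w$, this relation is the computable version of a combinatorial preorder, their \emph{Gamified Kat\v{e}tov order} $\glt$. It arises from the classical Kat\v{e}tov order $\lk$ by allowing well-founded iterations of Fubini powers, and so it identifies many ideals that $\lk$ keeps apart. How much structure survives?

The strongest earlier answer known to us is \cite[Theorem A]{KN26b}: the order contains a copy of $\calP(\w)/\Fin$, hence a chain of length $\mathfrak b$ and an antichain of size $\cc$. We show that, as far as suborders are concerned, nothing is lost at all. Call a preorder $P$ \emph{$\kappa$-presentable} if there are a set $E$ and a monoid $M$ of maps $E\to E$, both of size at most $\kappa$, and sets $X_p\subseteq E$ for $p\in P$, such that
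\[
p\leq q\iff g[X_p]\subseteq X_q\ \text{ for some } g\in M .
\]

\begin{maintheorem}[Theorem~\ref{thm:main}]\label{A}
The following are equivalent for a preorder $P$.
\begin{enumerate}[label=(\roman*)]
\item $P$ embeds into the Gamified Kat\v{e}tov order on upper sets.
\item $P$ embeds into the Gamified Kat\v{e}tov order on the ideals strictly between $\ED$ and $\Sumn$.
\item $P$ embeds into the classical Kat\v{e}tov order on ideals.
\item $P$ is $\cc$-presentable.
\end{enumerate}
\end{maintheorem}

Thus the last step $\ED<^{\mathsf o}_{\mathrm{LT}}\Sumn$ of the chain in \cite[Theorem C]{KN26a} conceals a copy of the whole Kat\v{e}tov order. Condition (iv) mentions neither ideals nor games, which makes it a convenient source of examples.

\begin{maintheorem}[Theorems~\ref{thm:examples}, \ref{thm:cplus} and \ref{thm:limits}]\label{B}
The following embed into the Gamified Kat\v{e}tov order.
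\begin{enumerate}[label=(\roman*)]
\item $(\calP(\cc),\subseteq)$. In particular, so do all partial orders of size $\cc$, and an antichain of size $2^\cc$.
\item Every partial order of size at most $2^\cc$ in which each element has at most $\cc$ predecessors. In particular, so does the ordinal $\cc^+$.
\item Every partial order of size $\cc^+$, provided that $2^{<\cc}=\cc$ or that $\mathbf L$ has no inaccessible cardinal.
\end{enumerate}
On the other hand, it is consistent that $2^\cc=\cc^{++}$ and the ordinal $\cc^{++}$ does not embed. Relative to $\w_1$ many strongly compact cardinals, it is consistent that some partial order of size $\cc^+$ does not embed.
\end{maintheorem}

There are only $2^\cc$ upper sets, so the antichain in (i) is as large as possible. The most one could hope for is that every partial order of size $2^\cc$ embeds. By Theorem~\ref{B}, this holds under GCH and is independent of ZFC.

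For reasons of cardinality, the ideals in Theorem~\ref{A} cannot all be Borel. The same construction does, however, have a definable form.

\begin{maintheorem}[Corollary~\ref{cor:P} and Theorem~\ref{thm:analytic}]\label{C}
If $\I$ is a P-ideal and $\J$ is any ideal, then $\I\glt\J$ iff $\I\lk\J$. On the analytic P-ideals, $\glt$ is a complete analytic preorder.
\end{maintheorem}

Our last theorem returns to the Effective Topos. It gives a positive answer to \cite[Problem 1]{KN26b}, which asks for a copy of $\calP(\w)/\Fin$ between $\Fin$ and $\Denz$ in the $\clt$-order.

\begin{maintheorem}[Theorem~\ref{thm:LT}]\label{D}
A preorder embeds into the $\clt$-order on all Lawvere--Tierney topologies iff it embeds into $(\calP(\cc),\subseteq)$. If so, it embeds into the $\clt$-order on the ideals strictly between $\ED$ and $\Sumn$.
\end{maintheorem}

Some comments on earlier work are in order.
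\begin{itemize}
\item For the classical order, Guzm\'an and Meza-Alc\'antara \cite{GM16} embedded $\calP(\w)/\Fin$ into the summable ideals, and \cite{KN26b} adapts their construction. Kat\v{e}tov chains of length $\cc^+$ appear in \cite{HG03}, and Rudin--Keisler antichains of size $2^\cc$ in \cite{SR78}. For the $\clt$-order, Abou Samra and Madore \cite{AM26} embedded the reversed Turing degrees into the basic topologies.
\item Two of our ingredients are borrowed: the labelling technique of \cite[\S5]{KN26a}, and the use of finite blocks of rapidly growing size, as in \cite{GM16}. The additional idea is to make each block a union of high-dimensional grids. A large subset of a grid meets some line in \emph{every} direction in a large set, whereas a subset of one line is negligible in all other directions. This lets us impose continuum many independent requirements on the same blocks, and prevents a reduction from meeting different requirements in different ways.
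\end{itemize}

\tableofcontents

\section{Conventions and Preliminaries}

\subsection{Notation and Conventions}

\begin{convention}
We work in ZFC. We write $\cc=2^{\aleph_0}$, and $\log$ is to base $2$. An \emph{embedding} of preorders is a map $\pi$ such that $p\leq q\iff\pi(p)\leq\pi(q)$.
\end{convention}

\begin{convention}[Upper Sets and Ideals]
An \emph{upper set} is a non-empty, upward closed family $\U\subseteq\calP(\w)$ with $\emptyset\notin\U$. Ideals are proper and contain all finite sets, and $\I^*$ is the filter dual to $\I$. Ideals on other computable sets are moved to $\w$ by a computable bijection. An ideal $\I$ is a \emph{P-ideal} if, for any $C_0,C_1,\ldots\in\I$, some $C\in\I$ contains each $C_i$ up to a finite set. We use the following ideals:
\begin{itemize}
\item $\Fin$, the finite sets;
\item $\ED$, the subsets of $\{(a,b)\in\w^2\mid b\leq a\}$ whose columns have bounded size;
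\item $\Sumn$, the sets $C$ of finite harmonic weight $\sum_{m\in C}1/(m+1)$;
\item $\Denz$, the sets of asymptotic density zero.
\end{itemize}
Recall that $\Fin\subseteq\ED$, that $\Sumn\subseteq\Denz$, and that the last two are P-ideals.
\end{convention}

\begin{convention}[Partial Continuous Functions]
A partial continuous $\Phi\colon\!\!\subseteq{}^\w\w\to\w$ is represented by a partial map $\varphi$ on finite strings, whose domain is an antichain of non-empty strings. Thus $\Phi(x)=c$ iff $\varphi(\sigma)=c$ for some prefix $\sigma$ of $x$.
\end{convention}

\subsection{The Gamified Kat\v{e}tov order}
For ideals, $\I\lk\J$ means that there is a map $h$ with $h^{-1}[C]\in\J$ for all $C\in\I$. We call such an $h$ a \emph{Kat\v{e}tov map}.

\begin{definition}[\cite{KN26a}]
A non-empty tree $T\subseteq{}^{<\w}\w$ is \emph{$\V$-branching} if $\{n\mid\sigma\fr n\in T\}\in\V$ for all $\sigma\in T$. A partial continuous $\Phi$ \emph{witnesses} $\U\glt\V$ if, for each $A\in\U$, there is a $\V$-branching tree on all of whose infinite paths $\Phi$ is defined with value in $A$. For ideals, $\I\glt\J$ means $\I^*\glt\J^*$.
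\end{definition}

\begin{fact}[{\cite[Theorem A]{KN26a}}]\label{fact}
The relation $\glt$ is a preorder. Moreover, $\U\clt\V$ holds iff $\U\glt\V$ has a computable witness.
\end{fact}

A Kat\v{e}tov map $h$ gives the witness $x\mapsto h(x(0))$. So $\I\lk\J$ implies $\I\glt\J$, and it implies $\I\clt\J$ if $h$ is computable. We shall need to know that transitivity holds uniformly.

\begin{lemma}\label{lem:compose}
For all $\Phi,\Psi$ there is a $\Theta$ with the following property. Whenever $\Phi$ witnesses $\U\glt\V$ and $\Psi$ witnesses $\V\glt\W$, the function $\Theta$ witnesses $\U\glt\W$.
\end{lemma}
\begin{proof}
Put $\theta(\sigma_1\fr\cdots\fr\sigma_k):=\varphi(\langle\psi(\sigma_1),\dots,\psi(\sigma_k)\rangle)$ whenever the right side is defined. Since $\dom(\psi)$ and $\dom(\varphi)$ are antichains, $\theta$ is well defined and its domain is an antichain.

Given $A\in\U$, take a $\V$-branching tree $T$ on whose paths $\Phi$ has values in $A$. For $\tau\in T$, take a $\W$-branching tree $T_\tau$ on whose paths $\Psi$ has values in $\{n\mid\tau\fr n\in T\}$. Build a tree by copying $T_\emptyset$ until some $\sigma_1\in\dom(\psi)$ is reached, then copying $T_{\langle\psi(\sigma_1)\rangle}$ until a further $\sigma_2\in\dom(\psi)$ is completed, and so on. This tree is $\W$-branching. Each of its paths splits into pieces whose $\psi$-values form a path through $T$, so $\Theta$ maps it into $A$.
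\end{proof}

\subsection{A Separation Lemma}
The labelling argument of \cite[\S5]{KN26a} can be carried out once and for all, after which trees play no further part in our negative results.

\begin{lemma}\label{lem:maps}
Suppose $\I\glt\J$ for ideals $\I,\J$. \underline{Then}, there are maps $h_i\colon\w\to\w$, $i\in\w$, such that:
\begin{enumerate}[label=(\alph*)]
\item every fibre of every $h_i$ belongs to $\J$;
\item for each $C\in\I$, there is an $i$ with $h_i^{-1}[C]\in\J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Phi$ be a witness, and fix a $\J^*$-branching tree on all of whose paths $\Phi$ is defined. Let $S$ consist of its nodes with no proper prefix in $\dom(\varphi)$. Then $S$ is well-founded, its leaves lie in $\dom(\varphi)$, and its other nodes have $\J^*$-many successors in $S$.

Define $\nu\colon S\to\w\cup\{\bot\}$ by recursion. On leaves, $\nu=\varphi$. At any other node $\sigma$, let $\nu(\sigma)$ be the least $c\in\w$ such that $\{n\mid\sigma\fr n\in S,\ \nu(\sigma\fr n)=c\}\notin\J$, or $\bot$ if there is none. For each $\tau\in S$ with $\nu(\tau)=\bot$, consider the set of $n$ such that $\tau\fr n\in S$ and $\nu(\tau\fr n)\in\w$. Call $\tau$ \emph{critical} if this set is in $\J^*$. In that case put $h_\tau(n):=\nu(\tau\fr n)$ on this set, and $h_\tau(n):=n$ elsewhere. The countably many maps $h_\tau$ satisfy (a).

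For (b), let $C\in\I$, and let $T$ be a $\J^*$-branching tree on whose paths $\Phi$ has values outside $C$. No node of $S\cap T$ has its label in $C$. For leaves this holds because they extend to paths through $T$. For other nodes it follows by induction, since a set outside $\J$ meets every set in $\J^*$. Applying this to singletons $C$ shows that $\nu(\emptyset)=\bot$.

By well-foundedness, there is now a maximal $\tau\in S\cap T$ with $\nu(\tau)=\bot$. It has $\J^*$-many successors in $S\cap T$, and all of these have labels in $\w\setminus C$. So $\tau$ is critical and $h_\tau^{-1}[C]\in\J$.
\end{proof}

\begin{corollary}\label{cor:P}
If $\I$ is a P-ideal, then $\I\glt\J$ iff $\I\lk\J$.
\end{corollary}
\begin{proof}
Suppose $\I\glt\J$ but none of the $h_i$ is a Kat\v{e}tov map. Choose $C_i\in\I$ with $h_i^{-1}[C_i]\notin\J$, and $C\in\I$ almost containing every $C_i$. By (a), $h_i^{-1}[C]\notin\J$ for all $i$. This contradicts (b).
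\end{proof}

\begin{discussion}
Summable ideals are P-ideals, so Corollary~\ref{cor:P} derives \cite[Theorem A]{KN26b} from its classical counterpart in \cite{GM16}. It also shows that $\Sumn$ is \emph{strictly} below $\Denz$, which is left open in \cite[Discussion 2.9]{KN26b}. Indeed, $\Denz\not\lk\Sumn$ by the following standard argument. Given $h$, choose decreasing residue classes $B_k$ modulo $2^k$ with $h^{-1}[B_k]\notin\Sumn$, and finite sets $F_k\subseteq h^{-1}[B_k]$ of harmonic weight at least $k$. Then $\bigcup_kh[F_k]$ is almost contained in each $B_k$. So it has density zero, but its preimage is not in $\Sumn$.
\end{discussion}

\section{Ideals Defined by Tests}\label{sec:tests}

All our embeddings come from one construction. Its underlying set is divided into blocks, the blocks into sheets, and the sheets into lines. A reduction will be able to move from one sheet to another, but not to change the direction of a line.

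\begin{construction}\label{cons}\hfill
\begin{itemize}
\item \emph{Directions.} Let $\Dir_n:=\{d\mid 2^n\leq d<2^{n+1}\}$ and $m_d:=2^{d!}$. A \emph{label} is an element $e\in2^\w$. Its direction $d_n(e)\in\Dir_n$ is the number with binary digits $1,e(0),\dots,e(n-1)$. Distinct labels have distinct directions for all large $n$.
\item \emph{Words.} A \emph{word} is a finite sequence $w=(y_1,\dots,y_l)$ of elements of $2^\w$, possibly empty. Let $W_n$ be the set of sequences of at most $n$ binary strings, each of length $n$. For $n\geq l$, let $w|n\in W_n$ be obtained by cutting each $y_r$ down to its first $n$ bits.
\item \emph{Blocks.} Put
\[
\Omega_n:=\{n\}\times W_n\times\prod_{d\in\Dir_n}\{0,\dots,m_d-1\},\qquad \Omega:=\bigcup_n\Omega_n,\qquad\Omega_{<n}:=\bigcup_{r<n}\Omega_r .
\]
The \emph{sheet} $s$ of $\Omega_n$ consists of the points whose $W_n$-coordinate is $s$. A \emph{$d$-line} is obtained by fixing a sheet and all coordinates except the $d$-th.
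\item \emph{Weights.} The \emph{weight} of $C\subseteq\Omega$ on a $d$-line $\ell$ is $\log(1+|C\cap\ell|)/d!$. Let $\|C\|_n$ be the largest weight of $C$ on a line of $\Omega_n$.
\item \emph{Tests.} A \emph{test} is a pair $t=(K,e)$, where $e$ is a label and $K$ is a closed subset of $(2^\w)^l$ for some $l$. Let $\|C\|^t_n$ be the largest weight of $C$ on a $d_n(e)$-line in one of the sheets $w|n$, for $w\in K$. This is $0$ if $n<l$ or $K=\emptyset$. The \emph{anchor tests} are the pairs $((2^\w)^l,0^\w)$, for $l\in\w$.
\item \emph{Ideals.} For a set $\T$ of tests, put
\[
\J(\T):=\big\{C\subseteq\Omega\ \big|\ \lim_n\|C\|^t_n=0\ \text{ for every $t\in\T$ and every anchor test $t$}\big\}.
\]
\end{itemize}
\end{construction}

Weights are monotone, subadditive and at most $2$, and a full line has weight at least $1$. Hence $\J(\T)$ is an ideal. It contains every $C$ with $\|C\|_n\to0$.

\begin{observation}\label{obs:growth}
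Put $N_n:=|\Omega_{<n}|+|W_n|+1$. We have $\sum_{1\leq c<d}c!\leq2(d-1)!$ and $|W_n|\leq(n+1)2^{n^2}$. Therefore
\[
\log\prod_{1\leq c<d}m_c\leq 2(d-1)!\qquad\text{and}\qquad\log N_n\leq2(2^n-1)!+O(n^2)=o\big((2^n)!\big).
\]
\end{observation}

We begin with the positive facts.

\begin{claim}\label{claim:bounds}
For every $\T$, we have $\ED\lk\J(\T)\lk\Sumn$, by computable maps.
\end{claim}
\begin{proof}
For the first reduction, map each $\Omega_n$ bijectively onto the column of size $|\Omega_n|$. The preimage $C$ of a set in $\ED$ has $|C\cap\Omega_n|$ bounded, so $\|C\|_n\to0$.

For the second, let $\ell_n$ be the $2^n$-line in the sheet $\emptyset$ of $\Omega_n$ whose other coordinates are $0$. It has $a_n:=2^{(2^n)!}$ points. For $a_n\leq m<a_{n+1}$, let $h(m)$ be the point of $\ell_n$ numbered $m\bmod a_n$. Define $h(0)$ and $h(1)$ to be any point of $\ell_0$. For $n\geq1$, the preimage of a point of $\ell_n$ has harmonic weight at most
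\[
\sum_{i=1}^{a_{n+1}}\frac1{ia_n}\leq\frac{1+(2^{n+1})!}{a_n}.
\]
If $C\in\J(\T)$, the anchor test with $l=0$ gives $|C\cap\ell_n|\leq a_n^{1/2}$ for all large $n$. As $\sum_n(1+(2^{n+1})!)\,a_n^{-1/2}$ converges, $h^{-1}[C]\in\Sumn$.
\end{proof}

\begin{claim}\label{claim:pos}
Let $y\in2^\w$. Suppose that for each $(K',e)\in\T'$ there is $(K,e)\in\T$ such that $w\fr y\in K$ for all $w\in K'$. \underline{Then}, $\J(\T)\lk\J(\T')$.
\end{claim}
\begin{proof}
Define $h(n,s,z):=(n,s\fr(y{\restriction}n),z)$ if $s$ has fewer than $n$ entries, and $h(n,s,z):=(n,s,z)$ otherwise. If $w$ has length less than $n$, then $h$ maps each $d$-line of the sheet $w|n$ bijectively onto a $d$-line of the sheet $(w\fr y)|n$. So for $K',K$ as in the hypothesis,
\[
\|h^{-1}[C]\|_n^{(K',e)}\leq\|C\|_n^{(K,e)}\qquad\text{for all large }n.
\]
The same inequality relates the anchor tests of lengths $l$ and $l+1$. Hence $h$ is a Kat\v{e}tov map.
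\end{proof}

The negative direction says, in effect, that a reduction has to follow a single word.

\begin{definition}
Say that $\T'$ \emph{escapes} $\T$ if for every word $w$ there is a label $e\neq0^\w$ such that
\[
(\{\emptyset\},e)\in\T'\qquad\text{and}\qquad w\notin K\ \text{ for all }(K,e)\in\T.
\]
\end{definition}

\begin{claim}\label{claim:one}
Suppose $\T'$ escapes $\T$. Let $0<\varepsilon\leq1/2$, and let $h\colon\Omega\to\Omega$ have all its fibres in $\J(\T')$. \underline{Then}, there is $C\in\J(\T)$ such that
\[
\sup_n\|C\|_n\leq2\varepsilon\qquad\text{and}\qquad h^{-1}[C]\notin\J(\T').
\]
\end{claim}
\begin{proof}
It suffices to obtain $\limsup_n\|C\|_n\leq\varepsilon$ in place of the first condition. We can then delete finitely many points of $C$, which changes $h^{-1}[C]$ only by a set in $\J(\T')$.

\smallskip\noindent\underline{Colouring.}
Colour each point $x$ in the sheet $\emptyset$ of $\Omega_n$ as follows.
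\begin{itemize}
\item If $h(x)\in\Omega_{<n}$, its colour is the point $h(x)$. Call such colours \emph{low}.
\item If $h(x)\in\Omega_n$, its colour is the sheet containing $h(x)$. Call such colours \emph{level}.
\item Otherwise its colour is the single colour \emph{high}.
\end{itemize}
There are $N_n$ colours, so some colour class $H_n$ contains at least a $1/N_n$ fraction of the sheet. Fix an infinite $A\subseteq\w$ such that the colours of the $H_n$, $n\in A$, are all low, all level or all high.

\smallskip\noindent\underline{Choosing a word.}
In the low and high cases, put $w:=\emptyset$. In the level case, let $s_n\in W_n$ be the colour of $H_n$. By compactness, we may shrink $A$ so that one of two things happens along $A$. Either the number of entries of $s_n$ tends to infinity, and we put $w:=\emptyset$. Or this number is constant and $s_n$ converges entrywise to a word, which we call $w$. In both situations, for every closed $K\subseteq(2^\w)^l$,
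\begin{equation}\label{eq:avoid}
w\notin K\implies s_n\notin\{v|n\mid v\in K\}\ \text{ for all large }n\in A.
\end{equation}
In all three cases, let $e$ be the label that the definition of escaping provides for $w$.

\smallskip\noindent\underline{Choosing lines.}
Let $n\in A$ and $d:=d_n(e)$. The $d$-lines partition the sheet, so one of them contains at least $m_d/N_n$ points of $H_n$. In the level case, we pass to a largest subset of these points on which the $c$-th coordinate of $h(x)$ is constant for every $c\in\Dir_n$ with $c<d$. By Observation~\ref{obs:growth}, we are left in every case with $m_d^{1-o(1)}$ points. After dropping finitely many $n$ from $A$, we can choose a set $D_n$ of exactly $\lceil m_d^{\,\varepsilon}\rceil$ of them.

The weight of $D_n$ on its line is at least $\varepsilon$, and $(\{\emptyset\},e)\in\T'$. Hence
\begin{equation}\label{eq:positive}
\bigcup_{n\in A'}D_n\notin\J(\T')\qquad\text{for every infinite }A'\subseteq A.
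\end{equation}

\smallskip\noindent\underline{Verification.}
We take $C:=\bigcup_{n\in A}h[D_n]$, after shrinking $A$ once more in the low case. By \eqref{eq:positive}, $h^{-1}[C]\notin\J(\T')$. It remains to see that $C$ is small.
\begin{itemize}
\item \textbf{Low case.} Each $h[D_n]$ is a single point. The fibres of $h$ are in $\J(\T')$, so by \eqref{eq:positive} no point arises for infinitely many $n$. Shrink $A$ so that these points lie in distinct blocks. Then $\|C\|_r\leq1/(2^r)!\to0$.
\item \textbf{High case.} Here $C\cap\Omega_r\subseteq h[\Omega_{<r}]$. So $\|C\|_r\leq\log N_r/(2^r)!\to0$.
\item \textbf{Level case.} The set $C\cap\Omega_n$ is empty for $n\notin A$. For $n\in A$ it equals $h[D_n]$, and lies in the sheet $s_n$. Write $d=d_n(e)$, and consider the weight of $C$ on a $c$-line of $\Omega_n$.
\begin{itemize}
\item If $c<d$, the line contains at most one point of $C$, so the weight is at most $1/c!$.
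\item If $c>d$, the weight is at most $\log(1+m_d)/c!\leq2/c$.
\item If $c=d$, the weight is at most $\varepsilon+2/d!$.
\end{itemize}
Thus $\limsup_n\|C\|_n\leq\varepsilon$. If a test $t$ has a label other than $e$, as the anchor tests do, then the first two estimates give $\|C\|^t_n\to0$. If $t=(K,e)\in\T$, then $w\notin K$, so \eqref{eq:avoid} gives $\|C\|_n^t=0$ for all large $n$.
\end{itemize}
In each case $C\in\J(\T)$, as required.
\end{proof}

\begin{theorem}\label{thm:neg}
If $\T'$ escapes $\T$, then $\J(\T)\not\glt\J(\T')$.
\end{theorem}
\begin{proof}
Suppose otherwise, and take maps $h_i$ as in Lemma~\ref{lem:maps}. Claim~\ref{claim:one} gives $C_i\in\J(\T)$ with $\sup_n\|C_i\|_n\leq2^{-i}$ and $h_i^{-1}[C_i]\notin\J(\T')$. Put $C:=\bigcup_iC_i$. For any test $t$ used in the definition of $\J(\T)$ and any $k$, subadditivity gives
\[
\limsup_n\|C\|_n^t\leq\sum_{i<k}\lim_n\|C_i\|^t_n+\sum_{i\geq k}2^{-i}=2^{1-k}.
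\]
So $C\in\J(\T)$. But $h_i^{-1}[C]\notin\J(\T')$ for every $i$, contradicting Lemma~\ref{lem:maps}(b).
\end{proof}

\section{Embedding the Presentable Orders}

We now prove Theorem~\ref{A}. The work of the previous section gives one direction.

\begin{claim}\label{claim:embed}
Let $P$ be $\cc$-presentable. \underline{Then}, there are ideals $\J_p$, for $p\in P$, such that
\[
p\leq q\iff\J_p\lk\J_q\iff\J_p\glt\J_q .
\]
They lie strictly between $\ED$ and $\Sumn$ in both orders. If the monoid of the presentation is trivial, then $p\leq q$ implies $\J_p\subseteq\J_q$, and the same conclusions hold for $\clt$.
\end{claim}
\begin{proof}
Let $E$, $M$, $(X_p)$ be a presentation, with $E\subseteq2^\w\setminus\{0^\w\}$. Fix a surjection $y\mapsto g_y$ from $2^\w$ onto $M$. For $w=(y_1,\dots,y_l)$ put $g_w:=g_{y_1}\circ\dots\circ g_{y_l}$, with $g_\emptyset$ the identity. Define
\[
\T_p:=\big\{(\{w\},e)\ \big|\ w\text{ a word},\ e\in E\setminus g_w[X_p]\big\},\qquad\J_p:=\J(\T_p).
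\]

Suppose $p\leq q$, say $g_y[X_p]\subseteq X_q$. Then $g_{w\fr y}[X_p]\subseteq g_w[X_q]$ for every $w$. So $(\{w\},e)\in\T_q$ implies $(\{w\fr y\},e)\in\T_p$, and Claim~\ref{claim:pos} gives $\J_p\lk\J_q$. If $M$ is trivial, then $\T_q\subseteq\T_p$ and so $\J_p\subseteq\J_q$.

Suppose $p\not\leq q$. For every word $w$ there is $e\in g_w[X_p]\setminus X_q$. Then $(\{\emptyset\},e)\in\T_q$ and $(\{w\},e)\notin\T_p$. So $\T_q$ escapes $\T_p$, and Theorem~\ref{thm:neg} gives $\J_p\not\glt\J_q$.

The bounds come from Claim~\ref{claim:bounds}. To make them strict, apply the construction to $P$ with a new least and a new greatest element. To present this order, add to $E$ two points $e_0,e_1$ fixed by all of $M$, and use the sets $\emptyset$, $X_p\cup\{e_0\}$ and $E\cup\{e_0,e_1\}$. The statement about $\clt$ follows from Fact~\ref{fact}, since all the maps involved are then computable.
\end{proof}

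For the other direction we need a way to recognise presentable orders. Given relations $R_i$ and a finite sequence $v=(i_1,\dots,i_l)$ of indices, write $r\mathrel{R_v}q$ if there is a sequence $r=r_0\mathrel{R_{i_1}}r_1\cdots\mathrel{R_{i_l}}r_l=q$. For $l=0$ this means $r=q$.

\begin{lemma}\label{lem:criterion}
Let $\kappa$ be infinite, and let the preorder of $P$ be the union of relations $R_i$, $i<\kappa$. Let $\calO$ be a family of at most $\kappa$ subsets of $P$. Suppose that for every $v\in{}^{<\w}\kappa$ and all $p\not\leq q$, some $O\in\calO$ contains $p$ but no $r$ with $r\mathrel{R_v}q$. \underline{Then}, $P$ is $\kappa$-presentable.
\end{lemma}
\begin{proof}
Let $E:={}^{<\w}\kappa\times\calO$, and let $M$ consist of the maps $g_v(u,O):=(u\fr v,O)$. Put
\[
X_q:=\{(u,O)\mid r\mathrel{R_u}q\text{ for some }r\in O\}.
\]
If $p\mathrel{R_i}q$, then $g_{(i)}[X_p]\subseteq X_q$. If $p\not\leq q$ and $v$ is given, take $O$ as in the hypothesis. Then $(\emptyset,O)\in X_p$, but $g_v(\emptyset,O)=(v,O)\notin X_q$.
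\end{proof}

\begin{theorem}\label{thm:main}
Conditions (i)--(iv) of Theorem~\ref{A} are equivalent.
\end{theorem}
\begin{proof}
Claim~\ref{claim:embed} shows that (iv) implies (ii) and (iii), and clearly (ii) implies (i). Presentability is inherited along embeddings. So it remains to show that $\lk$ and $\glt$ are themselves $\cc$-presentable.

For $\lk$, take $E:=\calP(\w)$ and $X_\I:=\I$, and let $M$ consist of the maps $C\mapsto h^{-1}[C]$.

For $\glt$, we use Lemma~\ref{lem:criterion}. For each of the $\cc$ partial continuous functions $\Phi$, let $\U\mathrel{R_\Phi}\V$ mean that $\Phi$ witnesses $\U\glt\V$. Let $\calO$ consist of the sets $O_A:=\{\U\mid A\in\U\}$, for $A\subseteq\w$. By Lemma~\ref{lem:compose}, each $R_v$ is contained in a single $R_\Theta$; for $v=\emptyset$ take $\Theta(x)=x(0)$. If $\U\not\glt\V$, there is $A\in\U$ such that $\Theta$ does not map the paths of any $\V$-branching tree into $A$. Then $O_A$ contains $\U$, but no $\U'$ with $\U'\mathrel{R_\Theta}\V$.
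\end{proof}

\begin{conclusion}
The Kat\v{e}tov order and the Gamified Kat\v{e}tov order embed into each other.
\end{conclusion}

\section{Chains, Antichains and Universality}

By Theorem~\ref{A}, proving Theorem~\ref{B} is a matter of deciding which orders are $\cc$-presentable.

\subsection{Results in ZFC}

\begin{theorem}\label{thm:examples}
The orders in Theorem~\ref{B}(i) and (ii) are $\cc$-presentable.
\end{theorem}
\begin{proof}
The trivial monoid presents $\calP(\cc)$. A partial order of size $\cc$ embeds into $\calP(\cc)$ by sending each element to its lower cone. The graphs of the functions $\cc\to2$ form an antichain of size $2^\cc$ in $\calP(\cc\times2)$.

For (ii), enumerate the lower cone of each $q$ as $\{f_i(q)\mid i<\cc\}$, and let $p\mathrel{R_i}q$ mean $p=f_i(q)$. Since $|P|\leq2^\cc$, there is a family $\calO$ of at most $\cc$ subsets of $P$, closed under complements, that separates points. For each $v$ and $q$ there is exactly one $r$ with $r\mathrel{R_v}q$, and $r\leq q$. Any $p\not\leq q$ differs from $r$, so Lemma~\ref{lem:criterion} applies.
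\end{proof}

\subsection{Orders of size $\cc^+$}
In a general order of size $\cc^+$, lower cones are too large for this argument. We replace the enumerations of lower cones by coherent enumerations of the initial segments of an auxiliary linear order. The result is an analogue, one level up, of Parovi\v{c}enko's theorem that $\calP(\w)/\Fin$ embeds every partial order of size $\aleph_1$. Similar coherence principles are used for reduced products in \cite{KS02}.

\begin{definition}
An \emph{address system} for $\kappa$ is a linear order $(\Lambda,\preceq)$ of size $\kappa^+$, with partial functions $f_i\colon\!\!\subseteq\Lambda\to\Lambda$ for $i<\kappa$, such that:
\begin{enumerate}[label=(\alph*)]
\item $\alpha\preceq\beta$ iff $\alpha=f_i(\beta)$ for some $i$;
\item for all $i,j$ there is $k=k(i,j)$ such that $f_i(\gamma)=f_k(f_j(\gamma))$ whenever $f_i(\gamma)$ and $f_j(\gamma)$ are defined and $f_i(\gamma)\preceq f_j(\gamma)$.
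\end{enumerate}
\end{definition}

\begin{claim}\label{claim:address-use}
If $\kappa$ has an address system, then every partial order of size $\kappa^+$ is $\kappa$-presentable.
\end{claim}
\begin{proof}
Take $\Lambda$ as the underlying set of $(P,\leq)$. Define
\[
p\mathrel{R^+_i}q\iff p\leq q\text{ and }p=f_i(q),\qquad p\mathrel{R^-_i}q\iff p\leq q\text{ and }q=f_i(p).
\]
By (a), the union of these relations is $\leq$. By (b), if $r\mathrel{R_i^+}r'\mathrel{R^-_j}r''$, then $r\mathrel{R^+_{k(i,j)}}r''$ or $r\mathrel{R^-_{k(j,i)}}r''$. By induction on length, each $R_v$ is therefore contained in a finite union of relations $R_u$ in which all the $R^-$ steps precede all the $R^+$ steps. For such a $u$, there are finite compositions $f,f'$ of the $f_i$, possibly empty, such that
\begin{equation}\label{eq:valley}
r\mathrel{R_u}q\implies r\leq f(r)=f'(q)\leq q .
\end{equation}

Fix a family $\mathcal B$ of $\kappa$ subsets of $\Lambda$, closed under complements, that separates points. Let $\calO$ be the Boolean algebra generated by the sets
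\[
U_f:=\{r\in\dom(f)\mid r\leq f(r)\}\qquad\text{and}\qquad f^{-1}[B],
\]
where $f$ is a finite composition and $B\in\mathcal B$. As $\calO$ is closed under finite intersections, it suffices to check the hypothesis of Lemma~\ref{lem:criterion} for $u$ as above.

So let $p\not\leq q$. We may assume that some $r$ satisfies $r\mathrel{R_u}q$, so that $f'(q)\leq q$. If $p\notin U_f$, then the complement of $U_f$ works, by \eqref{eq:valley}. If $p\in U_f$, then $f(p)\neq f'(q)$, since otherwise $p\leq q$. In this case $f^{-1}[B]$ works, for any $B\in\mathcal B$ that contains $f(p)$ but not $f'(q)$.
\end{proof}

\begin{claim}\label{claim:address-exists}
If $\kappa$ is regular and $2^{<\kappa}=\kappa$, then $\kappa$ has an address system.
\end{claim}
\begin{proof}
We first recall a construction underlying Todorcevic's function $\rho$ \cite{Tod07}. For $\nu<\kappa$ and $\beta<\kappa^+$, there are sets $F_\nu(\beta)$ of size less than $\kappa$ with maximum $\beta$, increasing in $\nu$ with union $\beta+1$, such that
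\begin{equation}\label{eq:coherent}
\alpha\in F_\nu(\beta)\implies F_\nu(\alpha)=F_\nu(\beta)\cap(\alpha+1).
\end{equation}
Put $F_\nu(0):=\{0\}$. For $\gamma>0$, take an increasing cofinal sequence $(\gamma_\xi)_{\xi<\theta}$ in $\gamma$ with $\theta\leq\kappa$; for a successor, this is just its predecessor. By regularity, choose $\nu_\xi\in[\xi,\kappa)$ such that $\gamma_\eta\in F_{\nu_\xi}(\gamma_\xi)$ for all $\eta<\xi$. Put
\[
F_\nu(\gamma):=\{\gamma\}\cup\bigcup\{F_\nu(\gamma_\xi)\mid\nu_\xi\leq\nu\}.
\]
The union has fewer than $\kappa$ terms. By \eqref{eq:coherent}, each term is an initial segment of the later ones. So all the requirements are preserved.

The \emph{$\nu$-type} of $\beta$ is the isomorphism type of $F_\nu(\beta)$ with its order and the relations ``$\alpha\in F_{\nu'}(\alpha')$'' for $\nu'\leq\nu$. Since $2^{<\kappa}=\kappa$, there are $\kappa$ many triples $i=(\nu,t,\xi)$, where $t$ is a $\nu$-type and $\xi$ is a position in it. If $\beta$ has $\nu$-type $t$, let $f_i(\beta)$ be the $\xi$-th element of $F_\nu(\beta)$. Otherwise leave $f_i(\beta)$ undefined. Condition (a) holds for $\Lambda=\kappa^+$.

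For (b), let $\nu$ be the larger of the first coordinates of $i$ and $j$. All $\gamma\in\dom(f_i)\cap\dom(f_j)$ have the same $\nu$-type. This type determines the positions $\xi$ and $\xi'$ of $f_i(\gamma)$ and $f_j(\gamma)$ in $F_\nu(\gamma)$. By \eqref{eq:coherent}, it also determines the $\nu$-type $t'$ of $f_j(\gamma)$. If $\xi\leq\xi'$, take $k:=(\nu,t',\xi)$. If $\xi>\xi'$, or if there is no such $\gamma$, there is nothing to prove.
\end{proof}

\begin{theorem}\label{thm:cplus}
Suppose that $2^{<\cc}=\cc$, or that $\mathbf L$ has no inaccessible cardinal. \underline{Then}, every partial order of size $\cc^+$ is $\cc$-presentable.
\end{theorem}
\begin{proof}
Write $\kappa=\cc$. By Claim~\ref{claim:address-use}, we need an address system for $\kappa$. If $2^{<\kappa}=\kappa$, then $\kappa$ is regular by K\"onig's theorem, and Claim~\ref{claim:address-exists} applies. Now suppose $\mathbf L$ has no inaccessible cardinal. It suffices to find an address system in an inner model that computes $\kappa^+$ correctly.

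Suppose $\kappa$ is regular. The cardinal $\kappa^+$ is the successor in $\mathbf L$ of some $\mu<\kappa^+$. Let $A\subseteq\kappa$ code a well-order of type $\mu$. Then $\mathbf L[A]$ computes $\kappa^+$ correctly, and satisfies $2^{<\kappa}=\kappa$ by the usual condensation argument. Apply Claim~\ref{claim:address-exists} there.

Suppose $\kappa$ is singular. As $0^\sharp$ does not exist, the Covering Theorem gives $(\kappa^+)^{\mathbf L}=\kappa^+$. We use the gap-one theorem of Chang and Jensen (see \cite{Dev84}). It says that in $\mathbf L$, a first-order sentence that has a model of size $\aleph_1$ with a distinguished predicate of size $\aleph_0$ also has a model of size $\kappa^+$ with that predicate of size $\kappa$. Conditions (a) and (b) are first-order, with the predicate as the set of indices, and $\w$ has an address system by Claim~\ref{claim:address-exists}. So $\kappa$ has one in $\mathbf L$.
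\end{proof}

\subsection{Limits}
We next show that Theorem~\ref{thm:cplus} needs some hypothesis. Let $\mathbb B_\lambda$ consist of the bounded subsets of $\lambda^+$ and their complements, ordered by inclusion.

\begin{claim}\label{claim:compact}
Let $\lambda$ be the supremum of an increasing $\w_1$-sequence of strongly compact cardinals. \underline{Then}, $\mathbb B_\lambda$ has size $\lambda^+$ and is not $\lambda$-presentable.
\end{claim}
\begin{proof}
The cardinal $\lambda$ is a singular strong limit above a strongly compact cardinal. So $2^\lambda=\lambda^+$ by Solovay's theorem \cite[Theorem 20.8]{Jec03}, and $|\mathbb B_\lambda|=\lambda^+$.

Suppose $E$, $M$, $(X_p)$ is a presentation. Write $E=\bigcup_{k<\w_1}E_k$ and $M=\bigcup_{k<\w_1}M_k$ as increasing unions of sets of size less than $\lambda$, with each $M_k$ a submonoid. Write $p\leq_kq$ if some $g\in M_k$ maps $X_p$ into $X_q$. These relations are transitive, and their union is inclusion.

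\smallskip\noindent\underline{Counting.}
The set $\mathcal Z:=\bigcup_k\calP(E_k)$ has size at most $\lambda$. For $\mathcal Y\subseteq\mathcal Z$, put
\[
F(\mathcal Y):=\{\alpha<\lambda^+\mid X_{\{\alpha\}}\cap E_k\in\mathcal Y\text{ for all }k<\w_1\}.
\]
There are at most $2^\lambda<2^{\lambda^+}$ unions of $\lambda$ many sets of this form. Fix $A\subseteq\lambda^+$ that is not such a union. Put $b_\delta:=A\cap\delta$ and $c_\beta:=\lambda^+\setminus(\beta\setminus A)$. Then $\{\alpha\}\subseteq b_\delta\subseteq c_\beta$ for all $\alpha\in A$, all $\delta>\alpha$ and all $\beta$.

\smallskip\noindent\underline{Bounding the witnesses.}
By strong compactness, take an $\w_2$-complete ultrafilter $U$ on $\lambda^+$ containing the co-bounded sets. For each $\alpha\in A$, there is $k(\alpha)<\w_1$ such that $\{\alpha\}\leq_{k(\alpha)}b_\delta$ for $U$-almost all $\delta$. For each $\beta$, there is $l(\beta)<\w_1$ such that $b_\delta\leq_{l(\beta)}c_\beta$ for $U$-almost all $\delta$. Fix an unbounded $Z\subseteq\lambda^+$ on which $l(\beta)$ has a constant value $l$. By transitivity,
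\begin{equation}\label{eq:uniform}
\{\alpha\}\leq_kc_\beta\qquad\text{for all }\alpha\in A,\ \beta\in Z\text{ and }k\geq\max(k(\alpha),l).
\end{equation}

\smallskip\noindent\underline{Contradiction.}
For each $k<\w_1$, take an $(|M_k|+\aleph_1)^+$-complete ultrafilter $U_k$ on $\lambda^+$ containing $Z$ and the co-bounded sets. For $g\in M_k$, put
\[
\mathcal Y_{k,g}:=\{Y\in\mathcal Z\mid g[Y]\subseteq X_{c_\beta}\text{ for $U_k$-almost all }\beta\}.
\]
By $\w_2$-completeness, $\alpha\in F(\mathcal Y_{k,g})$ iff $g[X_{\{\alpha\}}]\subseteq X_{c_\beta}$ for $U_k$-almost all $\beta$. This never happens for $\alpha\notin A$, since then $\alpha\notin c_\beta$ for all $\beta>\alpha$. For $\alpha\in A$ it happens for some $k$ and $g$, by \eqref{eq:uniform} and the completeness of $U_k$. So $A=\bigcup_{k,g}F(\mathcal Y_{k,g})$, contrary to the choice of $A$.
\end{proof}

\begin{theorem}\label{thm:limits}\hfill
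\begin{enumerate}[label=(\roman*)]
\item If the existence of $\w_1$ many strongly compact cardinals is consistent, then it is consistent that some partial order of size $\cc^+$ does not embed into $\glt$.
\item It is consistent that $2^\cc=\cc^{++}$ and the ordinal $\cc^{++}$ does not embed into $\glt$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Take $\lambda$ as in Claim~\ref{claim:compact}, and add $\lambda$ Cohen reals. Since $\lambda^{\aleph_0}=\lambda$, we get $\cc=\lambda$, and cardinals are preserved. By Theorem~\ref{A}, it suffices to show that the ground model's $\mathbb B_\lambda$ does not become $\lambda$-presentable.

Suppose some condition forces that $\dot E$, $\dot M$, $(\dot X_p)$ is a presentation, and work below that condition. Let $E'$ and $M'$ be the sets of names forced to lie in $\dot E$ and $\dot M$, taken modulo forced equality. By the countable chain condition, both have size at most $\lambda^{\aleph_0}=\lambda$. The monoid $M'$ acts on $E'$ by evaluation. Put $X'_p:=\{\dot e\in E'\mid{\Vdash}\,\dot e\in\dot X_p\}$.

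If $p\leq q$, the maximum principle gives $\dot g\in M'$ that is forced to map $\dot X_p$ into $\dot X_q$, and then $\dot g[X'_p]\subseteq X'_q$. If $p\not\leq q$, then for each $\dot g\in M'$ it gives $\dot e\in X'_p$ with ${\Vdash}\,\dot g(\dot e)\notin\dot X_q$. So $\mathbb B_\lambda$ is $\lambda$-presentable in the ground model, contradicting Claim~\ref{claim:compact}.

(ii) This is Kunen's isomorphism-of-names argument \cite{Kun68}. Assume GCH, and force with the countable partial functions from $\w_3$ to $2$. No reals are added, the forcing is $\aleph_2$-cc, and in the extension $\cc=\aleph_1$ and $2^\cc=\aleph_3$. Suppose $r$ forces that $(\dot\U_\alpha)_{\alpha<\w_3}$ is strictly $\glt$-increasing. We may take each $\dot\U_\alpha$ to be a nice name for a subset of $\calP(\w)$, supported by a set $S_\alpha\supseteq\dom(r)$ of size $\aleph_1$.

Since $\aleph_2^{\aleph_1}=\aleph_2$, there are $\aleph_3$ many $S_\alpha$ forming a $\Delta$-system. Over its root there are only $2^{\aleph_1}=\aleph_2$ isomorphism types of such names. So for some $\alpha<\beta$, a permutation of $\w_3$ fixes the root pointwise and exchanges $\dot\U_\alpha$ with $\dot\U_\beta$. It fixes $r$, so $r$ forces each of these two upper sets to be strictly below the other. This is impossible.
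\end{proof}

\section{Analytic P-Ideals}\label{sec:analytic}

So far, apart from the anchors, our tests have involved single words. Using clopen sets of words instead, we can make do with countably many tests, and the resulting ideals are Borel.

For a finite-valued lower semicontinuous submeasure $\mu$ on $\w$, put
\[
\Exh(\mu):=\{C\mid\lim_n\mu(C\setminus n)=0\}.
\]
By Solecki's theorem \cite{Sol99}, the analytic P-ideals are exactly the proper ideals of this form. We code $\Exh(\mu)$ by the values of $\mu$ on finite sets, so that the codes form a standard Borel space. An analytic preorder is \emph{complete} if every analytic preorder on a standard Borel space has a Borel embedding into it. Louveau and Rosendal \cite{LR05} proved that embeddability $\sqsubseteq$ between graphs on $\w$ is complete. Reversing all preorders shows that $\sqsupseteq$ is complete as well.

\begin{theorem}\label{thm:analytic}
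On the analytic P-ideals, $\glt$ is a complete analytic preorder. The ideals between $\ED$ and $\Sumn$ suffice for completeness.
\end{theorem}
\begin{proof}
\underline{The order is analytic.}
By Corollary~\ref{cor:P}, we may consider $\lk$ instead. It suffices to show that $h$ is a Kat\v{e}tov map for $\Exh(\mu)\lk\Exh(\mu')$ iff the following two Borel conditions hold.
\begin{enumerate}[label=(\alph*)]
\item Every fibre of $h$ is in $\Exh(\mu')$.
\item For each rational $\varepsilon>0$ there is $n$ such that $\mu'(h^{-1}[F]\setminus n)\leq\varepsilon$ for all finite $F\subseteq\w\setminus n$ with $\mu(F)\leq2^{-n}$.
\end{enumerate}
Assume (a) and (b), let $C\in\Exh(\mu)$, and let $\varepsilon$ and $n$ be as in (b). Some tail $C'\subseteq\w\setminus n$ of $C$ has $\mu(C')\leq2^{-n}$. By lower semicontinuity, $\mu'(h^{-1}[C']\setminus n)\leq\varepsilon$. The rest of $h^{-1}[C]$ is a finite union of fibres. As $\varepsilon$ was arbitrary, $h^{-1}[C]\in\Exh(\mu')$.

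Conversely, (a) is clearly necessary. If (b) fails for $\varepsilon$, choose a counterexample $F_n$ for each $n$. Then $\bigcup_nF_n$ is in $\Exh(\mu)$, but its preimage is not in $\Exh(\mu')$.

\smallskip\noindent\underline{The tests.}
For a graph $G$ on $\w$, let $X_G$ be the set of triples $(a,b,i)$ with $a\neq b$, where $i=1$ if $a$ and $b$ are adjacent and $i=0$ if not. A map $g\colon\w\to\w$ embeds $H$ into $G$ iff $(g(a),g(b),i)\in X_G$ for all $(a,b,i)\in X_H$. Fix distinct labels $e_{a,b,i}\neq0^\w$.

For $y\in2^\w$, let $\hat y(a)$ be the least $b$ with $y(\langle a,b\rangle)=1$, if there is one. Every total function is of the form $\hat y$, and each condition $\hat y(a)=b$ is clopen in $y$. For $\vec a=(a_0,\dots,a_l)$ and $\vec b=(b_0,\dots,b_l)$, we therefore have a clopen set
\[
K(\vec a,\vec b):=\{(y_1,\dots,y_l)\mid\hat y_r(a_{r-1})=a_r\text{ and }\hat y_r(b_{r-1})=b_r\text{ for }1\leq r\leq l\}.
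\]
Put
\[
\T_G:=\big\{(K(\vec a,\vec b),e_{a_0,b_0,i})\ \big|\ (a_l,b_l,i)\in X_G\big\}.
\]

List the anchors and all the triples $(\vec a,\vec b,i)$ once and for all, and let $t_k$ be the test given by the $k$-th item. Let $N_G$ be the set of indices of the anchors and of the triples with $(a_l,b_l,i)\in X_G$. Define
\[
\mu_G(C):=\sup\{2^{-k}\|C\|_n^{t_k}\mid n\in\w,\ k\in N_G\}.
\]
Since weights are at most $2$, we have $\Exh(\mu_G)=\J(\T_G)$. The map $G\mapsto\mu_G$ is Borel, and Claim~\ref{claim:bounds} gives the required bounds.

\smallskip\noindent\underline{Verification.}
We show that $H\sqsubseteq G$ iff $\J(\T_G)\glt\J(\T_H)$. Suppose $\hat y$ embeds $H$ into $G$. Appending $y$ sends $K(\vec a,\vec b)$ into $K(\vec a\fr\hat y(a_l),\vec b\fr\hat y(b_l))$. If $(a_l,b_l,i)\in X_H$, then $(\hat y(a_l),\hat y(b_l),i)\in X_G$. So Claim~\ref{claim:pos} applies.

Suppose $H\not\sqsubseteq G$, and let $w=(y_1,\dots,y_l)$ be a word. The partial function $\hat w:=\hat y_l\circ\dots\circ\hat y_1$ is not an embedding of $H$ into $G$. So for some $(a,b,i)\in X_H$, the triple $(\hat w(a),\hat w(b),i)$ is undefined or lies outside $X_G$. Then $(\{\emptyset\},e_{a,b,i})\in\T_H$, while no test $(K,e_{a,b,i})\in\T_G$ has $w\in K$. Thus $\T_H$ escapes $\T_G$, and Theorem~\ref{thm:neg} applies.
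\end{proof}

\section{Consequences for Computability Theory}

A Lawvere--Tierney topology on the Effective Topos is given by a map $j\colon\calP(\w)\to\calP(\w)$. For two topologies, $j\clt k$ means that a single partial computable function maps $j(p)$ into $k(p)$ for every $p\subseteq\w$; see \cite[\S1]{KN26a}. Now only countably many reductions are available, and this changes the answer.

\begin{theorem}\label{thm:LT}
The following are equivalent for a preorder $P$.
\begin{enumerate}[label=(\roman*)]
\item $P$ embeds into the $\clt$-order on all Lawvere--Tierney topologies.
\item $P$ embeds into the $\clt$-order on the ideals strictly between $\ED$ and $\Sumn$.
\item $P$ embeds into $(\calP(\cc),\subseteq)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Claim~\ref{claim:embed}, with the trivial monoid, shows that (iii) implies (ii). Clearly (ii) implies (i).

To see that (i) implies (iii), let $E$ be the set of sequences $(a_n,p_n)_{n\in\w}$ with $a_n\in\w$ and $p_n\subseteq\w$. It has size $\cc$. Let $X_j$ consist of those sequences for which some partial computable $u$ satisfies $u(a_n)\in j(p_n)$ for all $n$. If $j\clt k$, then $X_j\subseteq X_k$ by composition. If $j\not\clt k$, then for each $n$ we can choose $p_n$ and $a_n\in j(p_n)$ such that the $n$-th partial computable function does not send $a_n$ into $k(p_n)$. The resulting sequence lies in $X_j\setminus X_k$.
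\end{proof}

\begin{discussion}
The last diagonalisation is close in spirit to the generalised Phoa theorem of \cite{KN26a}. There is also a precedent in the Medvedev degrees, whose chains were related to those of $\calP(\cc)$ by Terwijn \cite{Ter08} and Shafer \cite{Sha11}; see also \cite{LMV24}.
\end{discussion}

\begin{corollary}
Every partial order of size $\cc$, and in particular $\calP(\w)/\Fin$, embeds into the $\clt$-order between $\Fin$ and $\Denz$. Moreover, the $\clt$-order embeds into the $\glt$-order, but not conversely.
\end{corollary}
\begin{proof}
The first statement follows from Theorem~\ref{thm:LT}, since $\Fin\subseteq\ED$ and $\Sumn\subseteq\Denz$. For the second, $\calP(\cc)$ embeds into $\glt$ by Theorem~\ref{B}(i). The ordinal $\cc^+$ embeds into $\glt$ by Theorem~\ref{B}(ii), but does not embed into $\calP(\cc)$.
\end{proof}

The ideals of Section~\ref{sec:analytic} are $F_{\sigma\delta}$, whereas the summable ideals used in \cite{KN26b} are $F_\sigma$. We do not know whether our definable embedding can be lowered to that level.

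\begin{problem}
Does every analytic preorder embed into the Gamified Kat\v{e}tov order on $F_\sigma$ ideals?
\end{problem}

\end{document}
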